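\documentclass[leqno,11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\SL{\mathrm{SL}}
\def\Q{\mathcal{Q}}
\def\P{\mathcal{P}}
\def\bH{\mathbf{H}}
\def\bz{{\bar z}}
\def\Re{\operatorname{Re}}

\begin{document}

\title[Hill's equation and Laguerre surfaces]{Hill's equation and Laguerre surfaces with holomorphic quartic differential}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Short proofs are given of two theorems of Musso and Nicolodi. The first identifies the surfaces of Laguerre geometry with holomorphic quartic differential as the $L$-minimal surfaces and the $T$-transforms of $L$-minimal isothermic surfaces. The second characterizes the isothermic ones among them by their $L$-Gauss maps. A surface is described by the Schwarzian derivative of its normal and by its Hopf differential, and the quartic differential depends on the latter only. Both theorems then follow from a few differentiations, a linear ordinary differential equation and a quadrature.
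\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

In M\"obius geometry, Bryant's quartic differential \cite{Br-duality} brings together two classes of surfaces. By a theorem attributed to Voss (cf.\ \cite{Bo-Pe}, and \cite{BMP} for higher codimension), the surfaces on which it is holomorphic are, near a generic point, the Willmore surfaces and the surfaces of constant mean curvature in space forms. Musso and Nicolodi \cite{MN} found the corresponding results in Laguerre geometry. The aim of this paper is to give a simpler proof of their two main theorems.

\vskip0.2cm

We first recall the setting. Oriented spheres of $\R^3$ are regarded as points of Minkowski space $\R^4_1$, and contact elements as null lines. A surface $f$ with unit normal $n$ then becomes a Legendre immersion $F=(f,n)$ into the space $\Lambda$ of null lines, on which the restricted Poincar\'e group acts as the Laguerre group \cite{Blaschke,Ce}. If $F$ is nondegenerate, its middle spheres form a spacelike surface $\sigma_F$ in $\R^4_1$, the \emph{$L$-Gauss map}. The second fundamental form of $\sigma_F$ gives rise to a quartic differential $\Q_F$ and a quadratic differential $\P_F$. Precise definitions are in Section \ref{s:pre}. Throughout, $M$ is a connected surface.

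\begin{thmx}[\cite{MN}]\label{thm:A}
For a nondegenerate Legendre immersion $F:M\to\Lambda$, the following are equivalent:
\begin{enumerate}
\item $\Q_F$ is holomorphic;
\item either $F$ is $L$-minimal, and then $\P_F=0$, or near each point $F$ is a $T$-transform of an $L$-minimal isothermic surface.
\end{enumerate}
\end{thmx}

\begin{thmx}[\cite{MN}]\label{thm:B}
For a nondegenerate Legendre immersion $F:M\to\Lambda$, the following hold.
\begin{enumerate}
\item $F$ is both $L$-minimal and $L$-isothermic exactly when $\sigma_F$ is a surface of zero mean curvature in a spacelike, timelike or isotropic hyperplane.
\item $\Q_F$ is holomorphic and $\P_F$ is non-zero exactly when, up to a translation, $\sigma_F$ is a surface of constant mean curvature $r$ in a hyperbolic space $\mathbb H^3(-r^2)$ or a de Sitter space $\mathbb S^3_1(r^2)$, or a surface of zero mean curvature in the future or past lightcone $\mathcal L^3_\pm$.
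\item If $\sigma_F$ lies in a spacelike, timelike or isotropic hyperplane, then the $L$-Gauss map of every $T$-transform of $F$ lies in a translate of a hyperbolic space, a de Sitter space or $\mathcal L^3_\pm$, respectively.
\end{enumerate}
\end{thmx}

The proof in \cite{MN} (see also the survey \cite{MN-survey}) is by moving frames. It relies on the existence of a canonical frame, on the structure equations for its five invariants \cite{MN-TAMS}, and on the description of $L$-isothermic surfaces and their deformations by these invariants \cite{MN-BOLL}. It passes through the Liouville equation $\Delta u=ce^{-2u}$, and it treats hyperplanes and quadrics separately. Later Pember \cite{Pember} recovered the correspondence in Theorem \ref{thm:B}(3) from the pencil of flat connections of an $\Omega$-surface. Related results on marginally trapped surfaces are in \cite{AGM}.

None of these tools is needed here. In a holomorphic coordinate $z$, we describe $F$ by a holomorphic function $s$, essentially the Schwarzian derivative of $n$, and by the coefficient $q$ of its Hopf differential. One finds
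\[
 \Q_F=2\,(q_zq_\bz-q\,q_{z\bz})\,dz^4,\qquad
 \P_F=4\,(s-\bar q_{zz}/\bar q)\,dz^2 .
\]
The first expression does not contain $s$, and it is holomorphic exactly when $s_0=\bar q_{zz}/\bar q$ is. In that case $(s_0,q)$ describes an $L$-minimal surface with the same $q$, and this is the surface required by Theorem \ref{thm:A}. For Theorem \ref{thm:B} we take the formula that recovers $\sigma_F$ from its support function and apply it to $q$ instead. The result is the normal of the hyperplane or quadric, in all cases at once. The converse implications need no hypothesis on the mean curvature.

The ingredients have the following origins. The normalized lift, the use of the Schwarzian and the Hopf differential as invariants, and the view of the $T$-transformation as a shift of the Schwarzian are adapted from the M\"obius surface theory of Burstall, Pedit and Pinkall \cite{BPP}. The Laguerre case is easier, because no Gauss equation ties $s$ to $q$. The representation of $\sigma_F$ by a support function goes back to Blaschke \cite{Blaschke} (cf.\ Palmer \cite{Palmer}). Linear second order equations with a complex potential were used for $L$-isothermic surfaces by Szereszewski \cite{Szer}, and Schwarzian derivatives are a standard tool for surfaces of mean curvature one in hyperbolic space \cite{Br1987,UY}.

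\vskip0.2cm

Section \ref{s:pre} contains the definitions and introduces $s$ and $q$. Sections \ref{s:thm:A} and \ref{s:thm:B} prove the two theorems. Section \ref{s:lawson}, which is not needed for the proofs, expresses the Lawson correspondence in the same terms.

\section{Preliminaries and definitions}\label{s:pre}

\subsection{Legendre immersions}\label{ss:legendre}

We identify $\R^4_1$ with the Hermitian $2\times2$ matrices, with $\langle x,x\rangle=-\det x$. The scalar product is extended bilinearly to all complex $2\times 2$ matrices, where complex conjugation becomes $x\mapsto x^*$. The future null vectors are the matrices $\psi\psi^*$ with $0\ne\psi\in\C^2$, so the sphere of null directions is $\C\mathbb P^1$. The Laguerre transformations are the maps $x\mapsto AxA^*+b$, with $A\in\SL(2,\C)$ and $b\in\R^4_1$.

Write $[x,\nu]\in\Lambda$ for the line through $x$ in the direction of the future null vector $\nu$. An immersion $F=[x,\nu]:M\to\Lambda$ is \emph{Legendre} if $\langle dx,\nu\rangle=0$. As in \cite{MN}, we always assume $\langle d\nu,d\nu\rangle>0$. The normal $n=[\nu]:M\to\C\mathbb P^1$ is then a local diffeomorphism, and we give $M$ the complex structure that makes it holomorphic.\footnote{The opposite orientation would only replace $\Q_F$ and $\P_F$ by their conjugates.} A \emph{chart} will mean a holomorphic coordinate $z$ on a disc in $M$.

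One calls $F$ \emph{nondegenerate} if $\langle dx,d\nu\rangle$ is nowhere a multiple of $\langle d\nu,d\nu\rangle$. Replacing $x$ by $x+t\nu$ adds $t\langle d\nu,d\nu\rangle$ to $\langle dx,d\nu\rangle$. So there is a unique map $\sigma=\sigma_F$ such that $F=[\sigma,\nu]$ and $\langle d\sigma,d\nu\rangle$ is trace-free. This is the \emph{$L$-Gauss map}. For nondegenerate $F$ it is a conformal spacelike immersion (see \eqref{forms} below), and we denote its mean curvature vector by $\bH$.

The \emph{$L$-minimal} surfaces are the extremals of $\int(H^2/K-1)\,dA$. As in \cite{MN}, we use them only through their classical Euler--Lagrange equation: $F$ is $L$-minimal if and only if $\bH=0$ \cite{Blaschke,MN-TAMS}.

\begin{defn}\label{def}
Let $F$ be a nondegenerate Legendre immersion.
\begin{enumerate}
\item Its quartic and quadratic differentials are
\[
 \Q_F=-2\langle\sigma_{zz},\sigma_{zz}\rangle\,dz^4,\qquad
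 \P_F=-4\langle\sigma_{zz},\bH\rangle\,dz^2 .
\]
\item A chart is \emph{isothermic} if $\langle d\sigma,d\nu\rangle$ is a positive multiple of $\Re(dz^2)$. If such charts cover $M$, then $F$ is \emph{$L$-isothermic}. Its \emph{Blaschke potential} in an isothermic chart is the function $\Phi>0$ with $\langle d\sigma,d\sigma\rangle=\Phi^2|dz|^2$.
\item A \emph{$T$-transform} of an $L$-isothermic $F$ is an $L$-isothermic immersion, not Laguerre equivalent to $F$, that has the same Blaschke potential in a common atlas of isothermic charts.
\end{enumerate}
\end{defn}

\begin{remark}
These are the notions of \cite{MN}, written without a frame. There $\Q_F=Q\varphi^4$ and $\P_F=P\varphi^2$, where $\varphi$ is a $(1,0)$-form with $\langle d\sigma,d\sigma\rangle=|\varphi|^2$, and the second fundamental form of $\sigma$ is
\[
 \bigl(\Re(Q\varphi^2)+\tfrac12P|\varphi|^2\bigr)a_1+\Re(\varphi^2)\,a_4
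\]
for null normals $a_1,a_4$ with $\langle a_1,a_4\rangle=-1$. Thus $\bH=\frac12Pa_1$, and the normal part of $\sigma_{zz}\,dz^2$ is $\frac12(Qa_1+a_4)\varphi^2$. The tangential part is a multiple of the null vector $\sigma_z$. Hence Definition \ref{def}(1) returns $Q\varphi^4$ and $P\varphi^2$.
\end{remark}

\subsection{Hill's equation and support functions}\label{ss:hill}

Fix a chart. Since $n$ is a holomorphic immersion, we can write $n=[\psi]$ with $\psi$ holomorphic and scaled so that $\det(\psi,\psi_z)=1$. Differentiation gives $\det(\psi,\psi_{zz})=0$, that is, Hill's equation
\begin{equation}\label{hill}
 \psi_{zz}=s\,\psi
\end{equation}
for a holomorphic function $s$. From now on $\nu=\psi\psi^*$, so that
\[
 \nu_{zz}=s\,\nu,\qquad \nu_{\bz\bz}=\bar s\,\nu .
\]
The matrix $(\psi,\psi_z)\in\SL(2,\C)$ acts isometrically and carries the matrix units $E_{11},E_{12},E_{21},E_{22}$ to $\nu,\nu_\bz,\nu_z,\nu_{z\bz}$. These four vectors therefore form a basis, and their only non-zero scalar products are
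\begin{equation}\label{gram}
 \langle\nu_z,\nu_\bz\rangle=\tfrac12,\qquad
 \langle\nu,\nu_{z\bz}\rangle=-\tfrac12 .
\end{equation}

For a real function $h$, put
\[
 X[h]=h\,\nu_{z\bz}-h_z\nu_\bz-h_\bz\nu_z+h_{z\bz}\nu,\qquad
 Dh=sh-h_{zz}.
\]

\begin{lemma}\label{l:support}
The map $X[h]$ takes values in $\R^4_1$ and satisfies
\begin{equation}\label{dX}
 X[h]_z=(Dh)\,\nu_\bz-(Dh)_\bz\,\nu .
\end{equation}
Conversely, a map $Y$ into $\R^4_1$ with $\langle Y_z,\nu\rangle=\langle Y_z,\nu_\bz\rangle=0$ equals $X[h]$, where $h=-2\langle Y,\nu\rangle$ is its support function.
\end{lemma}

\begin{proof}
Clearly $X[h]$ is Hermitian. In $X[h]_z$ the terms $h_z\nu_{z\bz}$ and $h_{z\bz}\nu_z$ each occur twice, with opposite signs. What remains is
\[
 sh\,\nu_\bz-h_{zz}\nu_\bz-sh_\bz\,\nu+h_{zz\bz}\,\nu ,
\]
which is \eqref{dX}. The hypotheses on $Y$ show that the products of $-2Y$ with $\nu,\nu_z,\nu_\bz,\nu_{z\bz}$ are $h,h_z,h_\bz,h_{z\bz}$. By \eqref{gram}, $-2X[h]$ has the same products.
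\end{proof}

\subsection{The data of a Legendre immersion}\label{ss:data}

We have $\langle\sigma_z,\nu\rangle=0$. Hence $\langle\sigma_z,\nu_\bz\rangle=-\langle\sigma_{z\bz},\nu\rangle$ is real, and it vanishes because $\langle d\sigma,d\nu\rangle$ is trace-free. By Lemma \ref{l:support}, there is a complex function $q$ such that
\begin{equation}\label{dsigma}
 \sigma_z=q\,\nu_\bz-q_\bz\,\nu .
\end{equation}
By \eqref{gram}, this implies
\begin{equation}\label{forms}
 \langle d\sigma,\nu\rangle=0,\qquad
 \langle d\sigma,d\nu\rangle=\Re(q\,dz^2),\qquad
 \langle d\sigma,d\sigma\rangle=|q|^2|dz|^2 .
\end{equation}
Thus nondegeneracy means that $q$ has no zeros. \emph{The chart is isothermic exactly when $q>0$, and then $q$ is the Blaschke potential.} A change of chart multiplies $\nu$ by a positive function, and by \eqref{forms} it multiplies $q\,dz^2$ by the same function.

We call $(s,q)$ the \emph{data} of $F$ in the chart, and we set
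\begin{equation}\label{def-p}
 p=s-\bar q_{zz}/\bar q .
\end{equation}

\begin{prop}\label{p:data}
On a disc, let $s$ be holomorphic and let $q$ be smooth and nowhere zero. Then $(s,q)$ are the data of a nondegenerate Legendre immersion if and only if $p/q$ is real. The immersion is unique up to a Laguerre transformation.
\end{prop}

\begin{proof}
Equation \eqref{hill} has a solution with $\det(\psi,\psi_z)=1$, unique up to $\SL(2,\C)$. For $\nu=\psi\psi^*$ we have
\begin{equation}\label{laplace}
 (q\,\nu_\bz-q_\bz\,\nu)_\bz=(\bar s q-q_{\bz\bz})\,\nu=\bar p\,q\,\nu .
\end{equation}
By the Poincar\'e lemma, \eqref{dsigma} has an $\R^4_1$-valued solution $\sigma$ if and only if $\bar pq$ is real, that is, if and only if $p/q$ is real. The solution is unique up to a translation. By \eqref{forms}, $[\sigma,\nu]$ is a nondegenerate Legendre immersion with $L$-Gauss map $\sigma$ and data $(s,q)$.
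\end{proof}

\section{The proof of Theorem \ref{thm:A}}\label{s:thm:A}

In this section and the next, $F:M\to\Lambda$ is a nondegenerate Legendre immersion. We compute its differentials from its data and deduce Theorem \ref{thm:A}.

\subsection{The two differentials}

Put $\beta=q_zq_\bz-q\,q_{z\bz}$.

\begin{lemma}\label{l:diff}
In every chart,
\begin{equation}\label{HPQ}
 \bH=2(p/q)\,\nu,\qquad \P_F=4p\,dz^2,\qquad \Q_F=2\beta\,dz^4 .
\end{equation}
In particular, $F$ is $L$-minimal if and only if $\P_F=0$. Moreover, $\Q_F$ is holomorphic if and only if $\P_F$ is.
\end{lemma}

\begin{proof}
Since $\bH=2|q|^{-2}\sigma_{z\bz}$ and $\bar pq=p\bar q$, the first formula follows from \eqref{laplace}. Differentiating \eqref{dsigma}, we get
\[
 \sigma_{zz}=q\,\nu_{z\bz}+q_z\nu_\bz-q_\bz\nu_z-q_{z\bz}\nu .
\]
By \eqref{gram}, $\langle\sigma_{zz},\nu\rangle=-q/2$ and $\langle\sigma_{zz},\sigma_{zz}\rangle=-\beta$, which gives the other two. Finally, as $s$ is holomorphic,
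\[
 \beta_\bz=q_zq_{\bz\bz}-q\,q_{z\bz\bz}
 =-q^2\,(q_{\bz\bz}/q)_z=q^2\,\overline{p_\bz}. \qedhere
\]
\end{proof}

The next lemma is a familiar criterion for isothermic surfaces. It will be used for both theorems.

\begin{lemma}\label{l:iso}
Let $\omega=g\,dz^2$ be a holomorphic quadratic differential on $M$, not identically zero, such that $g/q$ is real in every chart. Then $F$ is $L$-isothermic, and $g$ is a non-zero real constant in every isothermic chart.
\end{lemma}

\begin{proof}
The zeros of $\omega$ are isolated, and away from them $g/\bar g=q/\bar q$. At an isolated zero of the holomorphic function $g$ the left side would have no limit, whereas the right side is continuous. So $\omega$ has no zeros. Near any point, $q\,dz^2$ is then a positive multiple of $\varepsilon\omega$ for a sign $\varepsilon$, and $\int\sqrt{\varepsilon\omega}$ is an isothermic chart. In any isothermic chart $g$ is real and holomorphic, hence constant.
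\end{proof}

\subsection{Deformation to an $L$-minimal surface}

\begin{proof}[Proof of Theorem \ref{thm:A}]
If $F$ is $L$-minimal, then $\P_F=0$ and $\Q_F$ is holomorphic, by Lemma \ref{l:diff}. A $T$-transformation preserves $q$, hence the quartic differential. Thus (2) implies (1).

Suppose that $\Q_F$ is holomorphic and that $F$ is not $L$-minimal. By Lemma \ref{l:diff}, $\P_F$ is holomorphic and not identically zero. Since $p/q$ is real, Lemma \ref{l:iso} applies to $\P_F$. So $F$ is $L$-isothermic, and in each isothermic chart $p$ is a non-zero real constant. For the pair $(s-p,q)$ the function \eqref{def-p} vanishes. By Proposition \ref{p:data} and Lemma \ref{l:diff}, this pair defines an $L$-minimal immersion $F_0$, which is $L$-isothermic with the same Blaschke potential $q$ as $F$. As $p\neq0$, $F$ is not $L$-minimal on the chart, so it is not equivalent to $F_0$. It is therefore a $T$-transform of $F_0$ there.
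\end{proof}

\section{The proof of Theorem \ref{thm:B}}\label{s:thm:B}

We first decide when $\sigma$ lies in a hyperplane or in a \emph{pseudo-hypersphere} $\langle x-O,x-O\rangle=\rho$, where $O\in\R^4_1$ and $\rho\in\R$. The mean curvature is computed afterwards.

\subsection{Hyperplanes and pseudo-hyperspheres}

In an isothermic chart $q$ is real, so we can form
\[
 N=X[q].
\]
Here $Dq=pq$. From \eqref{gram}, \eqref{dX} and \eqref{dsigma} we obtain
\begin{gather}
 \langle N,\nu\rangle=-q/2,\qquad \langle N,d\sigma\rangle=0,\qquad
 \langle N,N\rangle=\beta, \label{N}\\
 N_z=p\,\sigma_z-q\,p_\bz\,\nu . \label{dN}
\end{gather}
In particular, $N$ is a nowhere zero normal field along $\sigma$.

\begin{prop}\label{p:main}
The map $\sigma$ takes values in a hyperplane or pseudo-hypersphere $\Sigma$ if and only if $F$ is $L$-isothermic and $\Q_F$ is holomorphic. In that case $p$ and $\beta$ are real constants in each isothermic chart, and
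\begin{enumerate}
\item[(a)] if $p=0$, then $\Sigma$ is a hyperplane with normal $N$;
\item[(b)] if $p\ne0$, then $\Sigma$ is the pseudo-hypersphere with $O=\sigma-N/p$ and $\rho=\beta/p^2$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that $\sigma(M)\subset\Sigma$. If $\Sigma$ is a hyperplane, let $Y\neq0$ be a constant normal to it and let $k=0$. Otherwise let $Y=\sigma-O$ and $k=1$. In both cases
\[
 dY=k\,d\sigma,\qquad \langle Y,d\sigma\rangle=0,
\]
and $Y$ does not vanish identically on any disc. By Lemma \ref{l:support}, in any chart $Y=X[h]$ with $h=-2\langle Y,\nu\rangle$. By \eqref{dsigma},
\begin{equation}\label{wronski}
 0=-2\langle Y,\sigma_z\rangle=q\,h_\bz-q_\bz\,h .
\end{equation}
As $h$ is real, this is the linear equation $dh=2h\Re(q_\bz\,d\bz/q)$. If $h$ had a zero, then $h$, and with it $Y$, would vanish on the whole chart. So $h$ has no zeros.

The quadratic differential $(q/h)\,dz^2$ is holomorphic by \eqref{wronski}. It is independent of the chart, because $q\,dz^2$ and $h$ both scale like $\nu$. By Lemma \ref{l:iso}, $F$ is $L$-isothermic, and in each isothermic chart $q=\lambda h$ for a real constant $\lambda\ne0$. Then $N=\lambda Y$, and \eqref{dN} gives $p=\lambda k$. Also $\beta=\lambda^2\langle Y,Y\rangle$ is constant, so $\Q_F$ is holomorphic. Assertions (a) and (b) follow. They show, in addition, that no open piece of $\sigma$ lies in two different such $\Sigma$.

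Conversely, let $F$ be $L$-isothermic with holomorphic $\Q_F$. In an isothermic chart $p$ is real, and it is holomorphic by Lemma \ref{l:diff}, so it is constant. By \eqref{dN}, $N-p\,\sigma$ is constant. Thus either $N$ is a constant normal, or $N=p(\sigma-O)$ for a point $O$, in which case $\sigma-O$ is normal and $\langle\sigma-O,\sigma-O\rangle$ is constant. So $\sigma$ lies locally in some $\Sigma$. By the uniqueness just noted and the connectedness of $M$, one $\Sigma$ serves for all of $M$.
\end{proof}

\subsection{Mean curvature and $T$-transforms}

Let $Y$ be the normal of $\Sigma$, as in the last proof. If $Y$ is not null, the mean curvature vector of $\sigma$ in $\Sigma$ is the component of $\bH$ orthogonal to $Y$. If $Y$ is null, the mean curvature of $\sigma$ in $\Sigma$ is, up to a conventional factor, $\langle\bH,\xi\rangle$, where $\xi$ is the null normal of $\sigma$ with $\langle\xi,Y\rangle=-1$ (cf.\ \cite{Liu}).

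\begin{proof}[Proof of Theorem \ref{thm:B}]
(1) By Lemma \ref{l:diff} and Proposition \ref{p:main}, $F$ is $L$-minimal and $L$-isothermic if and only if $\sigma$ lies in a hyperplane. Then $\bH=0$, so the mean curvature in the hyperplane is zero.

(2) If $\Q_F$ is holomorphic and $\P_F$ is non-zero, then $F$ is $L$-isothermic, by Lemmas \ref{l:diff} and \ref{l:iso}. So, by Proposition \ref{p:main}, these two conditions hold if and only if $\sigma$ lies in a pseudo-hypersphere. It remains to find its mean curvature there. We have $Y=\sigma-O=N/p$, so \eqref{HPQ} and \eqref{N} give
\[
 \langle\bH,\bH\rangle=0,\qquad \langle\bH,Y\rangle=-1 .
\]
Let $\rho=\varepsilon/r^2$, with $\varepsilon=\pm1$ and $r>0$. Then $Y$ lies in $\mathbb S^3_1(r^2)$ or, since $M$ is connected, in one sheet $\mathbb H^3(-r^2)$ of the hyperboloid. The component of $\bH$ orthogonal to $Y$ is $\bH+\varepsilon r^2Y$, whose scalar square is $-\varepsilon r^2$. It is therefore $r$ times a unit normal, and the mean curvature is $r$. If $\rho=0$, then $Y$ is null and nowhere zero, so it lies in $\mathcal L^3_+$ or in $\mathcal L^3_-$. Here $\xi=\bH$, and the mean curvature is $\langle\bH,\bH\rangle=0$.

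(3) Let $\sigma$ lie in a hyperplane, so that $p=0$. The hyperplane has normal $N$. By \eqref{N}, it is spacelike, timelike or isotropic according as $\beta$ is negative, positive or zero. A $T$-transform $\tilde F$ has the same $q$, hence the same $\beta$, so Proposition \ref{p:main} applies to it.

If $\sigma_{\tilde F}$ lay in a hyperplane, we would have $\tilde p=0=p$, hence $\tilde s=s$. By Proposition \ref{p:data}, $F$ and $\tilde F$ would differ by a Laguerre transformation on each chart of the common atlas. These transformations agree on overlaps, since each is determined by its effect on one value of $\sigma$ and an open set of values of $n$. Then $\tilde F$ would be equivalent to $F$, which is excluded. So $\sigma_{\tilde F}$ lies in a pseudo-hypersphere with $\rho=\beta/\tilde p^{\,2}$. As in (2), it lies in a translate of a hyperbolic space, a de Sitter space or $\mathcal L^3_\pm$ according as $\beta$ is negative, positive or zero.
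\end{proof}

\section{The Lawson correspondence}\label{s:lawson}

It was observed in \cite{MN} that these $T$-transforms realize the Lawson correspondence \cite{Lawson}, the Umehara--Yamada perturbation \cite{UY} and their Lorentzian analogues. This can be read off from the formulas above.

Let $F_0$ be $L$-minimal, with data $(s,q)$ in an isothermic chart. For $m\in\R$, the data $(s+m,q)$ define an immersion $F_m$ with $p=m$. Denote its $L$-Gauss map by $\sigma_m$, and define $\nu_m$ and $N_m$ accordingly. All the maps $\sigma_m$ induce the metric $q^2|dz|^2$. For $m\ne0$ we have $\sigma_m=N_m/m$ up to a translation, so only Hill's equation has to be solved.

Suppose that $\beta\ne0$. Then $\sigma_m$ lies in a space form of curvature $m^2/\beta$, where its mean curvature is $|m|/\sqrt{|\beta|}$ up to sign. By \eqref{N}, a unit normal in that space form is
\[
 \xi_m=|\beta|^{-1/2}\,(N_m+2\beta\,\nu_m/q).
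\]
By \eqref{N} and \eqref{dN}, $\langle(\sigma_m)_{zz},N_m\rangle=0$. Hence $\langle(\sigma_m)_{zz},\xi_m\rangle=-\beta\,|\beta|^{-1/2}$ for every $m$. The surfaces $\sigma_m$ thus share their metric and their trace-free second fundamental form, which is the Lawson correspondence.

\begin{ex}
Take $s=0$ and $q=1+\varepsilon|z|^2$ on the unit disc, with $\varepsilon\in\{1,-1,0\}$. Then $p=0$ and $\beta=-\varepsilon$. For $\varepsilon=1$, the map $\sigma_0$ is a piece of Enneper's surface, and the $\sigma_m$ are its cousins in hyperbolic space \cite{Br1987}. The values $\varepsilon=-1$ and $\varepsilon=0$ give the analogous families in de Sitter space and in the lightcone.
\end{ex}

\end{document}
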